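\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\vep}{\varepsilon}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Families of Drinfeld eigenforms via determinants]{$\wp$-adic families of Drinfeld eigenforms via a determinant estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
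Let $\wp$ be a prime of $\bF_q[t]$. Hattori proved that a Drinfeld eigenform of small slope at $\wp$ lies in a $\wp$-adic continuous family, with explicit congruences between Hecke eigenvalues, provided that its slope has multiplicity one and the level has a prime factor of degree one. In this paper we give a short proof of his theorem, which applies one elementary estimate of determinants twice. The argument sharpens the congruences and needs no prime of degree one. It also treats slopes of any multiplicity.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Fix a power $q$ of a prime number $p$, and write $A=\bF_q[t]$, $K=\bF_q(t)$ and $K_\infty=\bF_q((1/t))$. Let $\bC_\infty$ be the completed algebraic closure of $K_\infty$ and $\Kbar$ its subfield of elements algebraic over $K$. We choose an irreducible polynomial $\wp\in A$ and an extension $v$ of the $\wp$-adic valuation to $\Kbar$, with $v(\wp)=1$. We also choose a non-zero $\frn\in A$ prime to $\wp$, an integer $r\geq 1$ and a subgroup $\Theta$ of $1+\wp(A/\wp^rA)$. Throughout the paper, the level is
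\[
\Gamma=\left\{g\in \SL_2(A)\ \middle|\ g\equiv\smat{1}{*}{0}{1}\bmod\frn,\quad g\bmod \wp^r\in\smat{\Theta}{*}{0}{\Theta}\right\},
\]
and we set
\[
d=\frac{[\SL_2(A):\Gamma]}{q^2-1}.
\]
If $\pi$ is a prime factor of $\frn\wp$ of degree one, then $\Gamma_1(\pi)$ has index $q^2-1$ in $\SL_2(A)$, so that $d=[\Gamma_1(\pi):\Gamma]$.

For $k\geq 2$, the space $S_k(\Gamma)$ of Drinfeld cuspforms of weight $k$ carries commuting Hecke operators $T_Q$, indexed by the non-zero $Q\in A$. We write $U=T_\wp$. The eigenvalue of $T_Q$ on a Hecke eigenform $F$ is written $\lambda_Q(F)$, and the slope of $F$ is $v(\lambda_\wp(F))$. Let $d(k,a)$ be the number of eigenvalues of $U$ on $S_k(\Gamma)$ with valuation $a$, counted with algebraic multiplicity.

Hattori established the local constancy of $d(k,a)$ in the weight for the level $\Gamma_1(t)$ in \cite{Ha_GVt}. He then obtained the following theorem, which we will reprove in \S\ref{SubsecFamily}.

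\begin{thm}[{\cite[Theorem 1.1]{Ha}}]\label{ThmHattori}
Assume that some prime of degree one divides $\frn\wp$. For integers $n\geq 1$ and $k\geq 2$, set $\vep=d(k,0)$ and
\begin{align*}
D_2&=\frac{1}{d}\left\{\sqrt{2dp^n+(d-\vep+1)(2d-\vep-1)}-\frac{3}{2}d+\vep\right\},\\
D&=\min\left\{p^n\,\frac{4+dp^n-d}{4+2dp^n-2\vep},\ D_2\right\}.
\end{align*}
Consider a rational number $a$ with $0\leq a<\min\{D,k-1\}$ and $d(k,a)=1$, and let $F_k\in S_k(\Gamma)$ be a Hecke eigenform of slope $a$. Then in every weight $k'>k$ with $v_p(k'-k)\geq\log_p(p^n+a)$ there is a Hecke eigenform $F_{k'}\in S_{k'}(\Gamma)$ of slope $a$ satisfying
\[
v(\lambda_Q(F_{k'})-\lambda_Q(F_k))>p^{v_p(k'-k)}-p^n-a\quad\text{for all }Q.
\]
\end{thm}

Here $v_p$ is the $p$-adic valuation on $\bZ$. The proof in \cite{Ha} extends the Hecke operators to a resolution of the Steinberg module and bounds the elementary divisors of $U$. It then compares Newton polygons by means of a perturbation theorem \cite[Theorem 4.4.2]{Ked}. Finally, following an idea of Buzzard, it obtains the congruence from a case analysis on an approximate eigenvector, which involves a second perturbation. We know of no other proof of Theorem \ref{ThmHattori}. Nicole and Rosso \cite{NR} construct continuous families of finite slope in any rank by a different route, using overconvergent forms on Drinfeld modular varieties and a classicality theorem. The recent papers \cite{Ha_const,Ha_per} concern the variation of the level and the periodicity of slopes.

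We will deduce Theorem \ref{ThmHattori} from the next statement, in which nothing is assumed about the prime factors of $\frn\wp$ or about $d(k,a)$. We use the notation $y_+=\max\{y,0\}$.

\begin{thm}\label{ThmMain}
Let $k'\geq k\geq 2$ and $m\geq 0$ be integers with $k'\equiv k\bmod p^m$, and let $a$ be a rational number with $0\leq a<k-1$. Set $\vep=d(k,0)$ and
\[
b=(1-\vep)a+d\sum_{j\geq 0}(a-j)_+,
\]
and assume $p^m>b$.
\begin{enumerate}
\item\label{ThmMain-dim} We have $d(k',a)=d(k,a)$.
\item\label{ThmMain-cong} For every Hecke eigenform $F\in S_k(\Gamma)$ of slope $a$, there is a Hecke eigenform $F'\in S_{k'}(\Gamma)$ of slope $a$ satisfying
\[
v(\lambda_Q(F')-\lambda_Q(F))\geq\frac{p^m-b}{d(k,a)}\quad\text{for all }Q.
\]
\end{enumerate}
\end{thm}

The hypotheses of Theorem \ref{ThmHattori} force $b<p^n$, so the term $-a$ in its conclusion can be dropped. We also recover the finer version \cite[Theorem 4.1]{Ha} and its variant with nebentypus (Remarks \ref{RmkFine} and \ref{RmkNeben}).

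The idea of the proof is to compare the polynomials
\[
\det(I-\mu^{-1}TU)\in\Kbar[x]
\]
in the weights $k$ and $k'$, where $v(\mu)=a$ and $T$ is a Hecke operator depending on a variable $x$. They are close to each other, by the multilinearity of the determinant (Lemma \ref{LemDet}). The choice $T=x$ gives the equality of dimensions. When $d(k,a)=1$, we next choose
\[
\mu=\lambda_\wp(F),\quad T=1+x(T_Q-\lambda_Q(F)).
\]
Now the determinant is zero in weight $k$, and hence small in weight $k'$. The only factor which can account for this is that of $F'$, whose coefficient of $x$ is a unit times $\lambda_Q(F')-\lambda_Q(F)$. This is the congruence.

The two properties of Hecke matrices that we use (Proposition \ref{PropMatrix}) are due to Hattori \cite[Lemmas 3.1--3.3]{Ha}. We prove them afresh, starting from Teitelbaum's residue isomorphism and the action of $\SL_2(A)$ on the Bruhat--Tits tree. Controlling slope multiplicities by estimating a characteristic series is the method of Wan \cite{Wan} and of \cite{Ha_GVt,Ha}. The use of products $TU$ to detect the other Hecke eigenvalues comes from Coleman and Mazur \cite{CM}. For Siegel modular forms, Mahnkopf \cite{Mah} obtains congruences with a loss depending on a dimension, as in (\ref{ThmMain-cong}), by comparing traces.

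\section{Drinfeld cuspforms via the module of edges}\label{SecDCF}

In this section, we put coordinates on $S_k(\Gamma)$ for all $k$ at once and describe the Hecke operators in them.

\subsection{Cuspforms and residues}\label{SubsecRes}

Let $\xi=\smat{\alpha}{\beta}{\gamma}{\delta}\in M_2(A)$ have non-zero determinant. For a rigid analytic function $f$ on $\Omega=\bC_\infty\setminus K_\infty$, and for $P$ in the module $H_k\subseteq A[X,Y]$ of homogeneous polynomials of degree $k-2$, we set
\begin{align*}
(f|_k\xi)(z)&=\det(\xi)^{k-1}(\gamma z+\delta)^{-k}f\left(\frac{\alpha z+\beta}{\gamma z+\delta}\right),\\
\xi P&=P(\alpha X+\gamma Y,\beta X+\delta Y).
\end{align*}
The space $S_k(\Gamma)$ consists of those $f$ which are fixed by $\Gamma$ and vanish at the cusps. On it, $T_Qf=\sum_\xi f|_k\xi$, where $\xi$ runs over representatives of $\Gamma\backslash\Gamma\smat{1}{0}{0}{Q}\Gamma$. These operators commute, for the same reason as in the elliptic case.\footnote{Put $N=\frn\wp^r$. The anti-involution $\xi^*=\smat{\alpha}{\gamma/N}{N\beta}{\delta}$ preserves $\Gamma$ and its closure $\hat{\Gamma}$ in $\SL_2(\hat{A})$. If $N\mid\gamma$ and $\alpha$ is prime to $N$, then $\hat{\Gamma}\xi\hat{\Gamma}$ contains a diagonal matrix: use $\alpha$ as a pivot at the primes dividing $N$, and the Smith form elsewhere. Hence $\xi^*\in\hat{\Gamma}\xi\hat{\Gamma}\cap\GL_2(K)=\Gamma\xi\Gamma$, and Gelfand's trick shows that all such double cosets commute. They include the diamond operators.}

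Let $\cT$ be the Bruhat--Tits tree of $\SL_2(K_\infty)$. We define $M$ as the abelian group generated by the oriented edges of $\cT$, subject to two kinds of relations: opposite edges have sum zero, and the $q+1$ edges leaving any vertex have sum zero. The group $\GL_2(K)$ acts on $M$, and a harmonic cocycle is the same thing as a homomorphism with source $M$.

By a \emph{pairing} we mean a map $c:M\times H_k\to\bC_\infty$ which is additive in the first variable and $A$-linear in the second. Taking residues attaches a pairing $c_f$ to each rigid analytic function $f$ on $\Omega$, in such a way that
\begin{equation}\label{EqnRes}
c_{f|_k\xi}(e,P)=c_f(\xi e,\xi P).
\end{equation}
Teitelbaum's theorem \cite[Theorem 16]{Tei} says that $f\mapsto c_f$ is a linear isomorphism from $S_k(\Gamma)$ onto the space of pairings satisfying $c(ge,gP)=c(e,P)$ for all $g\in\Gamma$. Our normalization is that of \cite[Theorem 5.10 and (17)]{Boe}.

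\subsection{Freeness}\label{SubsecFree}

We recall the following facts from \cite[Ch.~II, \S1.6]{Se}. The $\SL_2(A)$-orbits of vertices of $\cT$ are indexed by an integer $h\geq 0$, the height. A vertex of height $h\geq 1$ has one neighbor of height $h+1$ and $q$ neighbors of height $h-1$. The neighbors of a vertex of height zero all have height one. One vertex of height zero has stabilizer $\SL_2(\bF_q)$, which permutes the edges leaving it as it permutes $\bP^1(\bF_q)$.

The next lemma takes the place of \cite[Lemma 3.6]{Ha}, where the prime of degree one is used. Its first step is a form of Teitelbaum's remark that a harmonic cocycle is determined by its values away from the cusps.

\begin{lem}\label{LemFree}
The $\bZ[\Gamma]$-module $M$ is free of rank $d$.
\end{lem}
\begin{proof}
Orient every edge upward. At a vertex of positive height, the relation expresses the unique outgoing edge as the sum of the $q$ incoming ones. We eliminate these generators and relations by induction on the height. What is left is a presentation of $M$ by the edges leaving the vertices $w$ of height zero, with one relation for each $w$.

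The stabilizer $\Gamma_w$ of such a vertex lies in an $\SL_2(A)$-conjugate of $\SL_2(\bF_q)$, so reduction modulo $\wp$ is injective on it. As $\Gamma$ is unitriangular modulo $\wp$, it is a $p$-group. It is therefore conjugate to a group of translations of $\bP^1(\bF_q)$: it fixes one edge leaving $w$ and permutes the other $q$ freely. For one $w$ in each $\Gamma$-orbit, use the remaining relations to eliminate this fixed edge and its $\Gamma$-translates. The surviving edges form a $\bZ$-basis of $M$ which $\Gamma$ permutes freely. The number of orbits in this basis is
\[
\sum_{w\bmod\Gamma}\frac{q}{|\Gamma_w|}=q\,\frac{[\SL_2(A):\Gamma]}{|\SL_2(\bF_q)|}=d,
\]
as one sees by splitting $\Gamma\backslash\SL_2(A)$ into $\SL_2(\bF_q)$-orbits.
\end{proof}

\subsection{Representing matrices of Hecke operators}\label{SubsecMatrix}

Fix a $\bZ[\Gamma]$-basis $e_1,\ldots,e_d$ of $M$. By Teitelbaum's theorem, the linear forms
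\[
f\mapsto c_f(e_i,X^{k-2-j}Y^j)\quad(1\leq i\leq d,\ 0\leq j\leq k-2)
\]
are a system of coordinates on $S_k(\Gamma)$. We call $j$ the \emph{degree} of the index $(i,j)$ and order the indices first by degree, then by $i$. Let $T_Q^{(k)}$ be the matrix of $T_Q$ acting on column vectors of coordinates.

\begin{prop}\label{PropMatrix}
The matrices $T_Q^{(k)}$ have entries in $A$ and satisfy the following.
\begin{enumerate}
\item\label{PropMatrix-col} Each column of degree $j$ of $U^{(k)}$ is divisible by $\wp^j$.
\item\label{PropMatrix-wt} If $k'\geq k$ and $k'\equiv k\bmod p^m$, then
\[
T_Q^{(k')}\equiv\begin{pmatrix}T_Q^{(k)}&0\\ *&*\end{pmatrix}\bmod\wp^{p^m}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
For each representative $\xi$ occurring in $T_Q$, write $\xi e_i$ as a finite sum of terms $\pm g^{-1}e_l$ with $g\in\Gamma$. Putting $\eta=g\xi$, we get from (\ref{EqnRes}) a formula
\[
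c_{T_Qf}(e_i,P)=\sum\pm c_f(e_l,\eta P)
\]
in which the signs, the indices $l$ and the matrices $\eta$ do not depend on $k$, $f$ or $P$. Every $\eta=\smat{\alpha}{\beta}{\gamma}{\delta}$ is congruent to $\smat{1}{*}{0}{Q}$ modulo $\wp$. Its term contributes to the entry in row $(i,j)$ and column $(l,j')$ the coefficient of $Y^{j'}$ in
\[
\pm(\alpha+\gamma Y)^{k-2-j}(\beta+\delta Y)^j\in A[Y].
\]
For $Q=\wp$ this is a polynomial in $\wp Y$ over $A$, which gives (\ref{PropMatrix-col}). Its degree is at most $k-2$, and passing from $k$ to $k'$ multiplies it by a power of
\[
(\alpha+\gamma Y)^{p^m}=1+(\alpha-1+\gamma Y)^{p^m}\equiv 1\bmod\wp^{p^m}.
\]
This gives (\ref{PropMatrix-wt}).
\end{proof}

In particular, all Hecke eigenvalues lie in the valuation ring $\cO$ of $(\Kbar,v)$.

\section{Variation of determinants}\label{SecDet}

In this section, $k$, $k'$, $m$, $a$, $\vep$ and $b$ are as in Theorem \ref{ThmMain}. We extend $v$ to $\Kbar[x]$ by taking the minimum over the coefficients. By Gauss's lemma, this is again a valuation. The valuation of a vector or a matrix means the minimum over its entries.

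\subsection{Comparison of two weights}\label{SubsecCompare}

Take $\mu\in\Kbar$ with $v(\mu)=a$ and a finite sum $T=\sum_Q\tau_QT_Q$ with $\tau_Q\in\cO[x]$. Scalars are allowed, since $T_1$ is the identity. We set $T^{(k)}=\sum_Q\tau_QT_Q^{(k)}$ and
\[
W_k=I-\mu^{-1}T^{(k)}U^{(k)},\quad \Phi_k=\det W_k\in\Kbar[x],
\]
and we define $W_{k'}$ and $\Phi_{k'}$ with the same $\mu$ and $T$.

\begin{lem}\label{LemDet}
There is a polynomial $u\in\Kbar[x]$ with $v(u-1)>0$ such that
\[
v(\Phi_{k'}-u\Phi_k)\geq p^m-b-\vep a.
\]
\end{lem}
\begin{proof}
Let $W$ be the matrix obtained from $W_{k'}$ on replacing its first $d(k-1)$ rows by $(W_k\ \ 0)$. Proposition \ref{PropMatrix} (\ref{PropMatrix-wt}) gives $v(W_{k'}-W)\geq p^m-a$. By Proposition \ref{PropMatrix} (\ref{PropMatrix-col}), a column of degree $j$ of $W_{k'}-I$ or of $W-I$ has valuation at least $j-a$. The lower right block of $W$ involves only degrees $j\geq k-1>a$. Hence its determinant $u$ satisfies $v(u-1)>0$, and we have $\det W=u\Phi_k$.

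Now pass from $W$ to $W_{k'}$ one column at a time. Each step adds to the determinant another determinant, with one column taken from $W_{k'}-W$ and the others from $W$ or $W_{k'}$. In the last two matrices, each of the $d$ columns of degree $j$ has valuation at least $-(a-j)_+$. So each added term has valuation at least
\[
p^m-a-d\sum_{j\geq 0}(a-j)_+=p^m-b-\vep a.\qedhere
\]
\end{proof}

\subsection{Dimension of slope $a$ cuspforms}\label{SubsecDim}

The commuting matrices $T_Q^{(k)}$ can be triangularized simultaneously over $\Kbar$. Their diagonal entries are then the eigenvalues $\lambda_Q(G_i)$ of Hecke eigenforms $G_1,\ldots,G_{d(k-1)}$, where repetitions are allowed. Writing $\lambda_T(G)=\sum_Q\tau_Q\lambda_Q(G)$, we obtain
\begin{equation}\label{EqnProd}
\Phi_k=\prod_i\left(1-\mu^{-1}\lambda_\wp(G_i)\lambda_T(G_i)\right).
\end{equation}
We put
\[
\sigma_k=\sum_i\bigl(a-v(\lambda_\wp(G_i))\bigr)_+,
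\]
and we do the same in weight $k'$. The terms of slope zero show that $\sigma_k\geq\vep a$. The following proposition contains Theorem \ref{ThmMain} (\ref{ThmMain-dim}).

\begin{prop}\label{PropDim}
We have $d(k',a)=d(k,a)$ and $\sigma_{k'}=\sigma_k$.
\end{prop}
\begin{proof}
Take $T=x$ and any $\mu$ of valuation $a$. By (\ref{EqnProd}), we have $v(\Phi_k)=-\sigma_k$. Scale each factor of $\Phi_k$ to have valuation zero and reduce it modulo the maximal ideal of $\cO$. The result is a multiple of $x$ for a slope less than $a$, a constant for a slope greater than $a$, and a linear polynomial with a non-zero root for the slope $a$. Thus $d(k,a)$ is the number of non-zero roots, with multiplicity, of the scaled reduction of $\Phi_k$. The same statements hold for $k'$.

Since $p^m-b-\vep a>-\vep a\geq v(\Phi_k)$, Lemma \ref{LemDet} gives $v(\Phi_{k'}-\Phi_k)>v(\Phi_k)$. Therefore $\Phi_k$ and $\Phi_{k'}$ have the same valuation and the same scaled reduction.
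\end{proof}

\section{Families of eigenforms}\label{SecFamily}

\subsection{Congruences of Hecke eigenvalues}\label{SubsecFamily}

We now apply Lemma \ref{LemDet} for the second time.

\begin{proof}[Proof of Theorem \ref{ThmMain} (\ref{ThmMain-cong})]
Put $s=d(k,a)=d(k',a)\geq 1$. Number the eigenforms $G_i$ of weight $k'$ so that $G_1,\ldots,G_s$ are those of slope $a$. If none of these can serve as $F'$, then we can find $Q_1,\ldots,Q_s$ with
\begin{equation}\label{EqnFar}
v(\lambda_{Q_i}(G_i)-\lambda_{Q_i}(F))<\frac{p^m-b}{s}\quad(1\leq i\leq s).
\end{equation}
We choose
\[
\mu=\lambda_\wp(F),\quad T=1+\sum_{i=1}^s x^i\,(T_{Q_i}-\lambda_{Q_i}(F)).
\]
Then $TUF=\mu F$, so $\Phi_k=0$, and Lemma \ref{LemDet} reads
\[
v(\Phi_{k'})\geq p^m-b-\vep a.
\]

Consider, on the other hand, the factors of $\Phi_{k'}$ in (\ref{EqnProd}). Each $\lambda_T(G_i)$ lies in $1+x\cO[x]$ and so has valuation zero. For $i>s$ the slope of $G_i$ differs from $a$, and the $i$-th factor has valuation exactly $-(a-v(\lambda_\wp(G_i)))_+$. For $i\leq s$, the coefficient of $x^i$ in the $i$-th factor is a unit times $\lambda_{Q_i}(G_i)-\lambda_{Q_i}(F)$. By (\ref{EqnFar}), this factor has valuation less than $(p^m-b)/s$. Summing over $i$ and using Proposition \ref{PropDim}, we reach the contradiction
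\[
v(\Phi_{k'})<p^m-b-\sigma_{k'}\leq p^m-b-\vep a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHattori}]
We first check that $b<p^n$. By Proposition \ref{PropMatrix} (\ref{PropMatrix-col}), the rank of $U^{(k)}$ modulo $\wp$ is at most $d$, whence $\vep\leq d$. Thus $da+\frac{3}{2}d-\vep$ is positive, and squaring turns $a<D_2$ into
\begin{equation}\label{EqnSquare}
\left(da+\tfrac{3}{2}d-\vep\right)^2-(d-\vep+1)(2d-\vep-1)<2dp^n.
\end{equation}
With $\theta=a-\lfloor a\rfloor$, we have $2\sum_{j\geq 0}(a-j)_+=a^2+a+\theta-\theta^2$. Hence the left side of (\ref{EqnSquare}) is
\begin{align*}
&d^2a^2+(3d-2\vep)da+\left(\tfrac{d}{2}-1\right)^2\\
&\qquad=2db+\left(d\theta+\tfrac{d}{2}-1\right)^2+2d(d-1)\lfloor a\rfloor\geq 2db,
\end{align*}
and $b<p^n$ follows. For $m=v_p(k'-k)$ we now have $p^m\geq p^n>b$. As $d(k,a)=1$, Theorem \ref{ThmMain} provides a Hecke eigenform $F_{k'}$ of slope $a$ with
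\[
v(\lambda_Q(F_{k'})-\lambda_Q(F_k))\geq p^m-b>p^m-p^n\geq p^m-p^n-a
\]
for all $Q$.
\end{proof}

\begin{rmk}\label{RmkFine}
In \cite[Theorem 4.1]{Ha}, the bound $D$ is replaced by a constant $C(n,d,\vep)\geq D$. By the definition of that constant, $a<C(n,d,\vep)$ implies $a<p^n$ and
\[
a(l-\vep)<p^n+\sum_{i=0}^{l-2}\left\lfloor\frac{i}{d}\right\rfloor\quad(\vep<l\leq 1+dp^n).
\]
For $a>0$ the value $l=1+d\lceil a\rceil$ is in this range, and the inequality for it is precisely $b<p^n$. For $a=0$ we have $b=0$. So whenever $a<\min\{C(n,d,\vep),k-1\}$, $d(k,a)=1$ and $k'\geq k$ is congruent to $k$ modulo $p^m$ with $m\geq n$, Theorem \ref{ThmMain} gives $d(k',a)=1$ and a congruence of valuation greater than $p^m-p^n$. This contains \cite[Theorem 4.1]{Ha}.
\end{rmk}

\begin{rmk}\label{RmkNeben}
Nebentypus characters can be included, as in \cite[Remark 4.2]{Ha}. For $z\in(A/\wp A)^\times$ with Teichm\"uller lift $[z]$, the diamond operator $\langle z\rangle$ is the action of an element of $\SL_2(A)$ congruent to $I$ modulo $\frn$ and to $\smat{[z]^{-1}}{0}{0}{[z]}$ modulo $\wp^r$. For a character $\chi:(A/\wp A)^\times\to\cO^\times$, the projector onto the $\chi$-part is $E_\chi=-\sum_z\chi(z)^{-1}\langle z\rangle$.

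Assume that $p^m(q^{\deg\wp}-1)$ divides $k'-k$. Then $(\alpha+\gamma Y)^{k'-k}\equiv 1\bmod\wp^{p^m}$ as soon as $\wp\nmid\alpha$ and $\wp\mid\gamma$. The proof of Proposition \ref{PropMatrix} therefore shows that the matrices of $E_\chi$ have entries in $\cO$ and satisfy part (\ref{PropMatrix-wt}). Hence those of $E_\chi U$ satisfy both parts, and Lemma \ref{LemDet} holds with $E_\chi U$ in place of $U$. Triangularizing $E_\chi$ together with the $T_Q$, we find that (\ref{EqnProd}) becomes the product over the $\chi$-part alone. The same proofs now give Theorems \ref{ThmHattori} and \ref{ThmMain} and Remark \ref{RmkFine} for the $\chi$-parts in such weights. Here $d$ is unchanged, while $\vep$, $d(k,a)$ and $d(k',a)$ are counted in the $\chi$-parts.
\end{rmk}

\subsection{Examples}\label{SubsecEx}

For $a=0$ we have $b=0$, and every $m\geq 0$ is allowed. Thus $d(k,0)$ does not depend on $k$. If it equals one, then the eigenvalues of the slope zero eigenforms in weights congruent modulo $p^m$ agree modulo $\wp^{p^m}$.

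Next let $q=3$, $\wp=t$ and $\Gamma=\Gamma_1(t)$. According to \cite[\S4.2]{Ha}, we have $d=\vep=1$ and $d(10,1)=1$. For $a=1$ we get $b=1$, so the slope one eigenforms $F$ and $F'$ of weights $10$ and $19$ satisfy
\[
v(\lambda_Q(F')-\lambda_Q(F))\geq 8\quad\text{for all }Q.
\]
Theorem \ref{ThmHattori} says that this valuation exceeds $5$. Its exact value for $Q=t$ and $Q=1+t$, computed in \cite[\S4.2]{Ha}, is $9$.

\begin{thebibliography}{Hat4}

\bibitem[B\"oc]{Boe} G. B\"ockle, \emph{An Eichler--Shimura isomorphism over function fields between Drinfeld modular forms and cohomology classes of crystals}, preprint, 2002.

\bibitem[CM]{CM} R. Coleman and B. Mazur, \emph{The eigencurve}, in Galois representations in arithmetic algebraic geometry (Durham, 1996), London Math. Soc. Lecture Note Ser. \textbf{254}, Cambridge Univ. Press, 1998, 1--113.

\bibitem[Hat1]{Ha_GVt} S. Hattori, \emph{Dimension variation of Gouv\^ea--Mazur type for Drinfeld cuspforms of level $\Gamma_1(t)$}, Int. Math. Res. Not. (2021), no.~3, 2389--2402.

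\bibitem[Hat2]{Ha} S. Hattori, \emph{$\wp$-adic continuous families of Drinfeld eigenforms of finite slope}, Adv. Math. \textbf{380} (2021), Paper No.~107594. Numbering as in arXiv:1904.08618.

\bibitem[Hat3]{Ha_const} S. Hattori, \emph{On some constancy of Hecke eigensystems for Drinfeld cuspforms of finite slope}, arXiv:2605.18016.

\bibitem[Hat4]{Ha_per} S. Hattori, \emph{Periodicity of slopes of Drinfeld cuspforms of level $\Gamma_1(t^r)$}, arXiv:2612.15616.

\bibitem[Ked]{Ked} K. S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Stud. Adv. Math. \textbf{125}, Cambridge Univ. Press, 2010.

\bibitem[Mah]{Mah} J. Mahnkopf, \emph{On mod $p^c$ transfer and applications}, arXiv:1307.1413.

\bibitem[NR]{NR} M.-H. Nicole and G. Rosso, \emph{Familles de formes modulaires de Drinfeld pour le groupe g\'en\'eral lin\'eaire}, arXiv:1805.08793.

\bibitem[Ser]{Se} J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

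\bibitem[Tei]{Tei} J. T. Teitelbaum, \emph{The Poisson kernel for Drinfeld modular curves}, J. Amer. Math. Soc. \textbf{4} (1991), no.~3, 491--511.

\bibitem[Wan]{Wan} D. Wan, \emph{Dimension variation of classical and $p$-adic spaces of modular forms}, Invent. Math. \textbf{133} (1998), 449--463.

\end{thebibliography}

\end{document}
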